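\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks

\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf A Short Proof of the Gradient Estimates for Poisson\\
Equations in Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract.} Consider a complete, locally Ahlfors $Q$-regular
metric measure space, $Q>1$, with a local $(1,2)$-Poincar\'e inequality and a
heat semigroup curvature bound. We give a short proof of R.~Jiang's
Moser--Trudinger and Sobolev inequalities for the gradient of a solution of
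$\Delta u=g$, with the same dependence on the curvature. Both follow from a
pointwise bound for $|Du|$ by the Riesz potential of $g$, which comes from one
application of Green's identity. No regularity theory for harmonic functions
or for Poisson equations is used.
\end{minipage}
\end{center}

\section{Introduction}

On a complete Riemannian manifold with $\mathrm{Ric}\ge-\kappa$, the work of Li
and Yau \cite{ly} provides Gaussian bounds for the heat kernel and its gradient.
After integration in time, such bounds control the gradient of a solution of
$\Delta u=g$ by a Riesz potential of $g$. In the theory of Bakry and \'Emery
\cite{be,bak}, the same curvature bound is expressed by the heat semigroup alone:
\[
P_t(f^2)-(P_tf)^2\le\frac{e^{2\kappa t}-1}{\kappa}\,P_t(|\nabla f|^2).
\]
This inequality makes sense on a metric space, and Jiang \cite{ji11} showed that
it leads there to gradient estimates of Euclidean type. The purpose of this note
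is to give a simpler proof of his theorems.

We work in the setting of \cite{ji11}. The metric space $(X,d)$ is complete and
pathwise connected, and it carries a measure $\mu$ such that, for some $Q>1$,
$C_Q\ge1$ and $R_0\in(0,\infty]$,
\begin{equation}\label{AR}
C_Q^{-1}r^Q\le\mu(B(x,r))\le C_Qr^Q,\qquad x\in X,\ 0<r<R_0 .
\end{equation}
For the same balls, some $C_P>0$ and $\lambda\ge1$, and all Lipschitz functions $f$,
\begin{equation}\label{PI}
\fint_{B(x,r)}|f-f_{B(x,r)}|\,d\mu\le
C_Pr\Big(\fint_{B(x,\lambda r)}(\Lip f)^2\,d\mu\Big)^{1/2}.
\end{equation}
Here $f_B=\fint_Bf\,d\mu$ is the mean value and $\Lip f$ is the pointwise
Lipschitz constant. Let $D$ be a Cheeger derivative and $\{T_t\}$ the heat
semigroup of the form $\int_XDf\cdot D\phi\,d\mu$; see Section~2. The curvature
condition asks for a function $c_\kappa\ge0$ on $(0,\infty)$ such that
\begin{equation}\label{CC}
T_t(f^2)-(T_tf)^2\le\big(2t+c_\kappa(T)t^2\big)\,T_t(|Df|^2)\quad\text{a.e.}
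\end{equation}
whenever $0<t<T$ and $f\in H^{1,2}(X)$. For $u\in H^{1,2}(\Omega)$ and
$g\in L^1(\Omega)$, we write $\Delta u=g$ in $\Omega$ if
\begin{equation}\label{PE}
-\int_\Omega Du\cdot D\phi\,d\mu=\int_\Omega g\phi\,d\mu
\qquad\text{for all bounded }\phi\in H^{1,2}_0(\Omega).
\end{equation}
Every solution in the sense of \cite{ji11} has this property.

Under these hypotheses, Koskela, Rajala and Shanmugalingam \cite{krs} proved
that harmonic functions are locally Lipschitz. The following two theorems are
the main results of \cite{ji11}. In both of them, and in the rest of the note,
\[
B=B(y_0,R),\qquad 0<R<R_0/16,\qquad K=1+\sqrt{c_\kappa(R^2)}\,R .
\]

\begin{thm}\label{t1}
Assume \eqref{AR}--\eqref{CC}. There are $c,C>0$ with the following property.
If $u\in H^{1,2}(8B)$, $g\in L^Q(8B)$ and $\Delta u=g$ in $8B$, then
\[
\fint_B\exp\bigg\{\Big(\frac{c|Du|}{K\,C(u,g)}\Big)^{\frac Q{Q-1}}\bigg\}\,d\mu\le C,
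\]
where $C(u,g)=R^{-Q/2-1}\|u\|_{L^2(8B)}+\|g\|_{L^Q(8B)}$.
\end{thm}

\begin{thm}\label{t2}
Assume \eqref{AR}--\eqref{CC}, and let $1<p<Q$ and $p^*=Qp/(Q-p)$.
If $u\in H^{1,2}(8B)$, $g\in L^p(8B)$ and $\Delta u=g$ in $8B$, then
\[
\Big(\fint_B|Du|^{p^*}d\mu\Big)^{1/p^*}\le
CK\bigg\{\frac1R\Big(\fint_{8B}u^2\,d\mu\Big)^{1/2}
+R\Big(\fint_{8B}|g|^p\,d\mu\Big)^{1/p}\bigg\}.
\]
\end{thm}

The statements in \cite{ji11} also require $R<R_0/256$ and, in
Theorem~\ref{t2}, $p>2Q/(Q+2)$. We deduce both theorems from one inequality.

\begin{thm}\label{t3}
Assume \eqref{AR}--\eqref{CC}. If $u\in H^{1,2}(8B)$, $g\in L^1(8B)$ and
$\Delta u=g$ in $8B$, then for almost every $x\in B$,
\[
|Du(x)|\le CK\bigg\{\frac1R\Big(\fint_{8B}u^2\,d\mu\Big)^{1/2}
+\int_{8B}\frac{|g(y)|}{d(x,y)^{Q-1}}\,d\mu(y)\bigg\}.
\]
\end{thm}

We know of three earlier routes to estimates of this kind. The proof in
\cite{ji11} starts from the boundedness and H\"older continuity of $u$. It
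applies the almost monotone functional of \cite{ck,krs} to $u$, and reaches an
inequality with $|Du|$ on both sides. This is closed by absorption in Orlicz
and Lebesgue norms, interpolation and approximation.

Jiang, Koskela and Yang \cite[Theorem 3.1]{jky} and Coulhon, Jiang, Koskela and
Sikora \cite[Section 3]{cjks} compare $u$ with harmonic functions on a sequence
of shrinking balls. This takes as input a quantitative Lipschitz estimate for
harmonic functions. That estimate is derived from \eqref{CC} in \cite{ji14} by
the functional just mentioned, and from semigroup gradient bounds in
\cite{cjks} by finite propagation speed and spectral multipliers. See
\cite{by} for recent equivalences among such conditions.

Closest to this note is the argument of Ge, W.~Jiang and Zhang
\cite[Proposition 3.2]{gjz} on Alexandrov spaces. They apply Duhamel's formula
to a localization of $u$ and obtain a Riesz potential bound for $|\nabla u|$,
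with the mean of $|\nabla u|$ on the right. They quote two results from the
theory of spaces with Ricci curvature bounded below: the Gaussian bound for the
gradient of the heat kernel, and the existence of cut-off functions with
bounded Laplacian. Each brings its own dependence on the curvature into the constant.

Our proof also rests on Duhamel's formula, and has two steps. First we apply
\eqref{CC} to a solution of the heat equation instead of to $u$. The
monotonicity is then exact, and a Gaussian gradient bound with constant $CK$
follows in a few lines. Next we use Duhamel's formula on the dual side, to build
a test function $k$ that plays the part of the derivative of a Green function.
Green's identity for $u$ and $k$ contains only first derivatives of the cut-off
function. A truncated distance function is therefore enough, and the factor $K$
appears only once.

Apart from the calculus of $D$ and $T_t$, we quote only the maximal theorem and
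Sturm's Gaussian upper bound for the heat kernel. Both are used in \cite{ji11},
and neither involves curvature. They hold, for example, on a planar sector of
angle $\alpha\in(\pi,2\pi)$, where the conclusion of Theorem~\ref{t1} fails for
the harmonic function $r^{\pi/\alpha}\cos(\pi\theta/\alpha)$; compare \cite{krs}.

As in \cite{ji11}, Theorem~\ref{t2} gives H\"older continuity with the
Euclidean exponent.

\begin{cor}\label{c1}
Assume \eqref{AR}--\eqref{CC}, and let $\max\{1,Q/2\}<p<Q$. If
$u\in H^{1,2}_{\rm loc}(\Omega)$ solves $\Delta u=g$ locally in a domain
$\Omega$, with $g\in L^p_{\rm loc}(\Omega)$, then $u$ has a locally
$(2-Q/p)$-H\"older continuous representative.
\end{cor}

Section 2 collects the background and proves a Caccioppoli inequality. The two
steps above occupy Sections 3 and 4, and Section 5 derives Theorems \ref{t1}
and \ref{t2} and the corollary.

The letters $c,C$ stand for positive constants that may change at each
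occurrence. They depend only on $Q,C_Q,C_P,\lambda$, on the constant comparing
$|Df|$ with $\Lip f$, and on $p$ where it occurs. In particular they do not
depend on $R$ or $c_\kappa$. We write $sB=B(y_0,sR)$.

\section{Preliminaries}

\subsection{The Cheeger derivative}

The space $H^{1,2}(\Omega)$ is the completion of the locally Lipschitz functions
on $\Omega$ in the norm $\|f\|_2+\|\Lip f\|_2$, and $H_0^{1,2}(\Omega)$ is the
closure in $H^{1,2}(X)$ of the Lipschitz functions with compact support in
$\Omega$. Cheeger \cite{ch} constructed a linear operator $D$, with a pointwise
inner product, such that $|Df|$ is comparable to $\Lip f$ almost everywhere. It
extends to $H^{1,2}$; see \cite{fhk}. It obeys the Leibniz and chain rules, and
$Df=0$ almost everywhere on any set where $f$ is constant.

By completeness and \eqref{AR}, the closure of $5B$ is compact. Hence
$\zeta f\in H^{1,2}_0(8B)$ whenever $f\in H^{1,2}(8B)$ and $\zeta$ is a Lipschitz
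function vanishing outside $5B$.

\subsection{The Dirichlet form and the heat kernel}

Let $A$ be the self-adjoint generator of the Dirichlet form
$\E(f,\phi)=\int_XDf\cdot D\phi\,d\mu$ on $H^{1,2}(X)$. Thus
$\E(f,\phi)=-\int_X\phi Af\,d\mu$ for $f\in D(A)$, and $T_t=e^{tA}$. The
semigroup preserves positivity, contracts every $L^q(X)$, and is strongly
continuous on $L^1(X)$, $L^2(X)$ and $H^{1,2}(X)$. By the spectral theorem,
$\||DT_tf|\|_2\le t^{-1/2}\|f\|_2$. We refer to \cite{fot} for the general theory.

By Sturm's theorem \cite{st2,st3}, conditions \eqref{AR} and \eqref{PI} imply
that $T_t$ has a symmetric kernel $h_t\ge0$, with $\int_Xh_t(x,y)\,d\mu(y)\le1$ and
\begin{equation}\label{UE}
h_t(x,y)\le Ct^{-Q/2}e^{-c\,d(x,y)^2/t},\qquad x,y\in X,\ 0<t<R_0^2 .
\end{equation}
This local form of the theorem is recorded in \cite[(2.1)]{ji14}.

\subsection{Normalization and an auxiliary result}

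Replace $d,\mu,D,T_t,g$ by $d/R,\ \mu/R^Q,\ RD,\ T_{R^2t},\ R^2g$. This changes
neither the structural constants nor the assertions of
Theorems \ref{t1}--\ref{t3}. \emph{In their proofs we therefore assume that
$R=1$ and $R_0>16$.} Condition \eqref{CC} then holds for $0<t<1$ with the factor
$2t+at^2$, where $a$ is the original $c_\kappa(R^2)R^2$, so that $K=1+\sqrt a$.
Put
\[
If(x)=\int_{8B}\frac{|f(y)|}{d(x,y)^{Q-1}}\,d\mu(y).
\]
Summing over the annuli $2^{j-1}\le d(x,y)<2^j$, $j\le4$, we see from \eqref{AR} that
\begin{equation}\label{I1}
I1\le C\quad\text{on }8B.
\end{equation}

The next lemma uses a bounded function of $u$ as a test function, a device that
Boccardo and Gallou\"et \cite{bg} used for equations with $L^1$ data.

\begin{lem}\label{cacc}
If $u\in H^{1,2}(8B)$, $g\in L^1(8B)$ and $\Delta u=g$ in $8B$, then
\[
\int_{4B}|Du|\,d\mu\le C\big(\|u\|_{L^2(8B)}+\|g\|_{L^1(8B)}\big).
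\]
\end{lem}

\begin{proof}
By homogeneity we may assume that $\|u\|_{L^2(8B)}+\|g\|_{L^1(8B)}=1$. Let
$\zeta=\min\{1,(5-d(\cdot,y_0))_+\}$ and $N=\int\zeta|Du|\,d\mu<\infty$.
Equation \eqref{PE} with $\phi=\zeta^2\arctan u$ gives
\[
\int\frac{\zeta^2|Du|^2}{1+u^2}\,d\mu
=-\int(\zeta^2g+2\zeta\,Du\cdot D\zeta)\arctan u\,d\mu\le C(1+N).
\]
By the Cauchy--Schwarz inequality,
$N^2\le C(1+N)\int_{5B}(1+u^2)\,d\mu\le C(1+N)$. Hence $N\le C$.
\end{proof}

\section{The heat equation}

This section proves the following bound, which is all that we need from the
curvature condition.

\begin{prop}\label{grad}
Let $f\in L^2(X)$ vanish outside $8B$, and let $0<t\le1$. Then, for almost every $x$,
\begin{equation}\label{GG}
|DT_tf(x)|\le CKt^{-(Q+1)/2}\int_{8B}e^{-c\,d(x,y)^2/t}|f(y)|\,d\mu(y).
\end{equation}
\end{prop}

We begin with a reverse Poincar\'e inequality. Such inequalities, and the
interpolation $s\mapsto T_s((T_{t-s}f)^2)$, belong to Bakry--\'Emery theory; see
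\cite{bak} and, for Dirichlet forms, \cite[Corollary 2.3]{ags}. The proof below
starts directly from \eqref{CC}. Its function $W$ is a caloric counterpart of the
functional of \cite{ck,krs,ji11}.

\begin{lem}\label{rev}
If $f\in L^2(X)\cap L^\infty(X)$ and $0<t<1$, then
\[
|DT_tf|^2\le\Big(\frac1{2t}+\frac a4\Big)\big[T_t(f^2)-(T_tf)^2\big]\quad\text{a.e.}
\]
\end{lem}

\begin{proof}
Fix $0\le\varphi\in L^1(X)\cap L^\infty(X)$. For $0\le s\le t$ put
$f_s=T_{t-s}f$, $\varphi_s=T_s\varphi$ and
\[
V(s)=\int_X\varphi\,\big[T_s(f_s^2)-(T_sf_s)^2\big]\,d\mu
=\int_X\varphi_sf_s^2\,d\mu-\int_X\varphi\,(T_tf)^2\,d\mu .
\]
The curves $f_s$ and $\varphi_s$ are bounded in $L^\infty$. In $L^2$ they are
continuous on $[0,t]$ and of class $C^1$ on $(0,t)$. So $V$ is continuous,
$V(0)=0$, and for $0<s<t$ the Leibniz rule gives
\[
V'(s)=-\E(\varphi_s,f_s^2)+2\E(f_s,\varphi_sf_s)
=2\int_X\varphi_s|Df_s|^2\,d\mu=2\int_X\varphi\,T_s(|Df_s|^2)\,d\mu .
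\]
Condition \eqref{CC}, applied to $f_s$ at time $s$, now yields
$V(s)\le(s+as^2/2)V'(s)$. Therefore $W(s)=(1/s+a/2)V(s)$ satisfies
\[
W'(s)=s^{-2}\big[(s+as^2/2)V'(s)-V(s)\big]\ge0 .
\]
As $s\to0$ we have $f_s\to T_tf$ in $H^{1,2}(X)$, and hence
$T_s(|Df_s|^2)\to|DT_tf|^2$ in $L^1(X)$. It follows that
\[
2\int_X\varphi|DT_tf|^2\,d\mu=V'(0+)=W(0+)\le W(t)
=\Big(\frac1t+\frac a2\Big)V(t).
\]
Since $\varphi$ is arbitrary, the lemma follows.
\end{proof}

It is well known that a semigroup gradient bound and \eqref{UE} together give a
Gaussian gradient bound; see \cite{acdh,cjks}. Here Minkowski's inequality suffices.

\begin{proof}[\bf Proof of Proposition \ref{grad}]
Let $s=t/2$. The function $T_sf$ is bounded by \eqref{UE}, and
$\frac1{2s}+\frac a4\le K^2/t$. Apply Lemma~\ref{rev} to $T_sf$ at time $s$, and
then Minkowski's integral inequality:
\begin{align*}
|DT_tf(x)|&\le\frac K{\sqrt t}\Big(\int_Xh_s(x,z)\,(T_sf(z))^2\,d\mu(z)\Big)^{1/2}\\
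&\le\frac K{\sqrt t}\int_{8B}|f(y)|
\Big(\int_Xh_s(x,z)\,h_s(z,y)^2\,d\mu(z)\Big)^{1/2}d\mu(y).
\end{align*}
Since $\int_Xh_s(z,y)\,d\mu(z)\le1$, the inner integral is at most
\[
\sup_zh_s(x,z)h_s(z,y)\le Ct^{-Q}e^{-c\,d(x,y)^2/t},
\]
by \eqref{UE} and the inequality $d(x,z)^2+d(z,y)^2\ge d(x,y)^2/2$.
\end{proof}

\section{An auxiliary equation}

Fix a measurable set $E\subset B$ and a linear functional $\ell$ on $H^{1,2}(X)$ with
\begin{equation}\label{ell}
|\ell(\phi)|\le\int_E|D\phi|\,d\mu,\qquad\phi\in H^{1,2}(X).
\end{equation}
For $f\in L^2(X)$ let $Sf=\int_0^1T_tf\,dt$. As $\||DT_tf|\|_2\le t^{-1/2}\|f\|_2$,
this integral converges in $H^{1,2}(X)$, and $S:L^2(X)\to H^{1,2}(X)$ is bounded.
Suppose that $f$ vanishes outside $8B$. Then \eqref{GG} with $t=1$ gives
\begin{equation}\label{lT}
|\ell(T_1f)|\le CK\mu(E)\|f\|_{L^1(8B)} .
\end{equation}
Because $Q>1$, we have $\int_0^\infty t^{-(Q+1)/2}e^{-cr^2/t}\,dt=Cr^{1-Q}$. So
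\eqref{GG} and Fubini's theorem also give
\begin{equation}\label{lS}
|\ell(Sf)|\le\int_0^1\!\!\int_E|DT_tf|\,d\mu\,dt
\le CK\int_EIf\,d\mu=CK\int_{8B}|f|\,I\chi_E\,d\mu .
\end{equation}

\begin{prop}\label{dual}
There is $k\in H^{1,2}(X)$ such that

{\rm(i)} $\E(k,\phi)=\ell(\phi)-\ell(T_1\phi)$ for all $\phi\in H^{1,2}(X)$;

{\rm(ii)} $|k|\le CK\,I\chi_E$ almost everywhere on $8B$;

{\rm(iii)} $\|k\|_{L^\infty(4B\setminus3B)}+\||Dk|\|_{L^2(4B\setminus3B)}\le CK\mu(E)$.
\end{prop}

\begin{proof}
By the Riesz representation theorem there is $k\in H^{1,2}(X)$ with
\begin{equation}\label{defk}
\E(k,\phi)+\int_Xk\phi\,d\mu=\ell(\phi-T_1\phi+S\phi),\qquad\phi\in H^{1,2}(X).
\end{equation}
Given $f\in L^2(X)$, choose $\phi\in D(A)$ with $\phi-A\phi=f$. Since
$\phi-T_1\phi=-SA\phi$, equation \eqref{defk} becomes
\begin{equation}\label{kf}
\int_Xkf\,d\mu=\ell(Sf),\qquad f\in L^2(X).
\end{equation}
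Subtracting \eqref{kf}, with $f=\phi$, from \eqref{defk} proves (i). To get (ii),
use \eqref{kf} and \eqref{lS} with $f=\chi_F\operatorname{sgn}k$, where $F$ runs
through the measurable subsets of $8B$.

Outside $2B$ we have $I\chi_E\le\mu(E)$, so $|k|\le CK\mu(E)$ on
$8B\setminus2B$. Let $\eta:X\to[0,1]$ be a $1$-Lipschitz function that equals $1$
on $4B\setminus3B$ and vanishes outside $5B\setminus2B$. Then
$\ell(\eta^2k)=0$ by \eqref{ell}. The Leibniz rule, (i) and \eqref{lT} give
\begin{align*}
\int_X|D(\eta k)|^2\,d\mu&=\E(k,\eta^2k)+\int_Xk^2|D\eta|^2\,d\mu\\
&=-\ell\big(T_1(\eta^2k)\big)+\int_Xk^2|D\eta|^2\,d\mu\le C\big(K\mu(E)\big)^2,
\end{align*}
which completes the proof of (iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
For a measurable set $E\subset B$, define
\[
\ell(\phi)=\int_{E\cap\{Du\ne0\}}\frac{Du\cdot D\phi}{|Du|}\,d\mu .
\]
This functional satisfies \eqref{ell}. Let $k$ be given by
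Proposition~\ref{dual}, and let $\psi=\min\{1,(4-d(\cdot,y_0))_+\}$. By (i),
\[
\int_E|Du|\,d\mu=\ell(\psi u)=\ell\big(T_1(\psi u)\big)+\E(k,\psi u).
\]
The Leibniz rule gives
$Dk\cdot D(\psi u)=Du\cdot D(\psi k)+(u\,Dk-k\,Du)\cdot D\psi$. The function
$\psi k\in H^{1,2}_0(8B)$ is bounded, by (ii) and \eqref{I1}, so it is admissible
in \eqref{PE}. We arrive at Green's identity
\[
\int_E|Du|\,d\mu=\ell\big(T_1(\psi u)\big)-\int_{4B}g\psi k\,d\mu
+\int_{4B\setminus3B}(u\,Dk-k\,Du)\cdot D\psi\,d\mu .
\]
By \eqref{lT}, the first term on the right is at most $CK\mu(E)\|u\|_{L^2(8B)}$.
By (ii), the second is at most
$CK\int_{8B}|g|\,I\chi_E\,d\mu=CK\int_EIg\,d\mu$. By (iii) and
Lemma~\ref{cacc}, the third is at most
\[
CK\mu(E)\big(\|u\|_{L^2(4B)}+\||Du|\|_{L^1(4B)}\big)
\le CK\mu(E)\big(\|u\|_{L^2(8B)}+\|g\|_{L^1(8B)}\big).
\]
Finally, $\|g\|_{L^1(8B)}\le9^{Q-1}Ig$ on $B$. Altogether,
\[
\int_E|Du|\,d\mu\le CK\int_E\big(\|u\|_{L^2(8B)}+Ig\big)\,d\mu .
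\]
Since $E\subset B$ is arbitrary, the theorem follows.
\end{proof}

\section{Proofs of the main results}

It remains to integrate the Riesz potential. The next lemma is classical, and we
include Hedberg's proof \cite{he}.

\begin{lem}\label{hed}
Let $1<p\le Q$ and $\|f\|_{L^p(8B)}\le1$.

{\rm(i)} If $p=Q$, then $\int_B\exp\{(c(1+If))^{Q/(Q-1)}\}\,d\mu\le C$.

{\rm(ii)} If $p<Q$, then $\int_B(1+If)^{p^*}d\mu\le C$.
\end{lem}

\begin{proof}
Let $\M f(x)=\sup_{0<r\le1}\fint_{B(x,r)}|f|\,d\mu$ for $x\in B$. The maximal
theorem \cite[Chapter 2]{hei} states that
$\|\M f\|_{L^p(B)}\le C\|f\|_{L^p(8B)}$; here its proof uses \eqref{AR} only for
radii up to $5$. Thus $m=1+\M f$ satisfies $\int_Bm^p\,d\mu\le C$.

Let $x\in B$, $0<r\le1$ and $p'=p/(p-1)$. Split the integral $If(x)$ at
$d(x,y)=r$, apply H\"older's inequality to the outer part, and sum over dyadic
annuli in both parts. This gives
\[
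If(x)\le Cr\M f(x)+C\Big(\sum_{j:\ r<2^j\le16}2^{j(1-Q/p)p'}\Big)^{1/p'} .
\]
The last term is at most $C(\log(e/r))^{(Q-1)/Q}$ if $p=Q$, and at most
$Cr^{1-Q/p}$ if $p<Q$. Choose $r=m(x)^{-p/Q}$. Then, almost everywhere on $B$,
\[
(1+If)^{Q/(Q-1)}\le C\log(em)\quad\text{if }p=Q,\qquad
(1+If)^{p^*}\le Cm^p\quad\text{if }p<Q .
\]
In the first case the integrand in (i) is at most $em$ when $c$ is small enough.
Integration over $B$ proves both assertions.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{t1} and \ref{t2}]
Let $1<p\le Q$ and $L=\|u\|_{L^2(8B)}+\|g\|_{L^p(8B)}$. We may assume that $L>0$.
Then $f=g/L$ satisfies $\|f\|_{L^p(8B)}\le1$, and Theorem~\ref{t3} gives
\[
\frac{|Du|}{KL}\le C(1+If)\quad\text{a.e. on }B .
\]
The measures $\mu(B)$ and $\mu(8B)$ are comparable to $1$. Hence
Lemma~\ref{hed}(i) yields Theorem~\ref{t1}, and Lemma~\ref{hed}(ii) yields
Theorem~\ref{t2}.
\end{proof}

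\begin{proof}[\bf Proof of Corollary \ref{c1}]
The assumption on $p$ gives $p^*>\max\{Q,Q/(Q-1)\}\ge2$. Take a ball $B$ of
radius less than $R_0/16$ with $8B\subset\subset\Omega$. By Theorem~\ref{t2},
$|Du|\in L^{p^*}(B)$. Inequality \eqref{PI} extends to $H^{1,2}$ by density, with
$C|Du|$ in place of $\Lip u$. Since $1-Q/p^*=2-Q/p$, H\"older's inequality gives
\[
\fint_{B(x,r)}|u-u_{B(x,r)}|\,d\mu\le Cr^{2-Q/p}\||Du|\|_{L^{p^*}(B)}
\]
whenever $r<R_0$ and $B(x,\lambda r)\subset B$. Let $x,y\in(8\lambda)^{-1}B$ be
distinct Lebesgue points of $u$. Summing this estimate over the balls
$B(x,2^{1-j}d(x,y))$ and $B(y,2^{-j}d(x,y))$, $j\ge0$, we obtain
$|u(x)-u(y)|\le Cd(x,y)^{2-Q/p}\||Du|\|_{L^{p^*}(B)}$.
\end{proof}

\end{document}
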